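\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bu{\mathbf{u}}
\def\be{\mathbf{e}}
\def\bn{\mathbf{n}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{Can a Stokes flow be controlled by pushing\\ in a single direction?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} A viscous fluid fills a bounded three-dimensional domain and obeys the Stokes system. It is driven by a localized force whose direction is fixed once and for all. Is the system approximately controllable? J.-L. Lions and E. Zuazua answered this question for cylinders. We treat general domains. In a generic smooth domain, the answer is yes for every direction. In an arbitrary Lipschitz domain, it is yes for all but countably many directions, unless the domain solves an over-determined problem of Schiffer type with polynomial right-hand side. The proofs show that the adjoint state cannot carry the extra condition that a lack of controllability would impose on it. We finish by excluding the exceptional case for polyhedra, finite cylinders and ellipsoids other than balls.

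\medskip
\noindent{\bf Keywords:} Stokes system, approximate controllability, over-determined problem

\medskip
\noindent{\bf AMS classification:} primary: 93B05, secondary: 35N25, 35R35, 76D07, 76D55

\section{Introduction}
How many components must a force have in order to control an incompressible fluid in three dimensions? For the Stokes system in a smooth domain two are enough, even for null controllability, as J.-M. Coron and S. Guerrero proved in \cite{CG}. For the Navier-Stokes system, J.-M. Coron and P. Lissy \cite{CL} obtained local null controllability with only one. Their proof draws on the nonlinear term, and it has to, because the Stokes system with one component may fail to be even approximately controllable.

This last fact is due to J.-L. Lions and E. Zuazua \cite{LZ}. They considered a cylinder $G\times(0,L)$ and a force parallel to its generators. They proved approximate controllability for a generic cross-section $G$, and showed that it fails when $G$ is a disc. J. I. D\'iaz and A. V. Fursikov \cite{DF} obtained further results for cylinders. To our knowledge, the problem has remained open for domains without a product structure, even generically. The generic simplicity of the Stokes spectrum \cite{OZ}, \cite{CKL} does not decide it, since the obstruction is the vanishing of one component of a single eigenfunction.

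We give two answers. First, for a generic domain of class $C^k$, $k\ge 3$, the system is approximately controllable in \emph{every} direction, from every control region and in every time. Second, for a \emph{given} Lipschitz domain, either at most countably many directions fail, or the equation $\Delta\psi+\lambda\psi=H$, with $H$ a polynomial, has a non-polynomial solution with zero Cauchy data on the outer boundary. For constant $H$ this is Schiffer's problem. Some exception of this kind is needed, because in a ball all directions fail.

Our general theme, ruling out an over-determined adjoint state, is that of the paper \cite{HP} of A. Henrot and Y. Privat on the optimal shape of a pipe. To show that the cylinder is not optimal, they turn optimality into an over-determined system for an adjoint state. They differentiate this system to isolate the pressure, and extract a function of the height alone. This function is forced to be affine, which the boundary conditions do not allow. Here the over-determined adjoint state is produced by a lack of controllability. Eliminating the pressure again leaves a function of the height, measured along the force. We show that it must be analytic (for the first answer) or polynomial (for the second), and we confront this with the shape of the wall.

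We borrow three ideas. The reduction to eigenfunctions is H. O. Fattorini's \cite{Fa}. The use of free boundary regularity against an over-determined eigenvalue problem appears in the work of S. A. Williams \cite{Wi} on the Pompeiu problem. The use of the Nullstellensatz for systems without complex characteristics is classical, see K. T. Smith \cite{Sm}.

Section \ref{sec2} sets up the control problem, settles the generic case and states the main theorem. This theorem is proved in Section \ref{sec3}. Section \ref{sec4} contains examples and some remarks on what is left open.

\section{The control problem}\label{sec2}
Throughout, $\Om\subset\R^3$ is a bounded connected open set with Lipschitz boundary and exterior normal $\bn$. We write $O$ for the unbounded component of $\R^3\setminus\overline\Om$, and we call $\p O$ the \emph{outer boundary}. A \emph{direction} is a line through the origin, represented by any of its nonzero vectors. We set
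$$V=\{\bu\in H^1_0(\Om)^3:\ \divg\bu=0\},$$
and $\mathcal H$ is the closure of $V$ in $L^2(\Om)^3$. Elements of $V$ are extended by zero to $\R^3$. Smooth divergence-free fields with compact support in $\Om$ are dense in $V$, see \cite{Te}.

Fix a time $T>0$, a nonempty open set $\omega\subset\Om$ and a direction $\be$. The state equation is
\begin{equation}\label{state}
\left\{\begin{array}{ll}
\p_t\mathbf y-\Delta\mathbf y+\nabla\pi=h\,1_\omega\,\be & \text{in }\Om\times(0,T),\\
\divg\mathbf y=0 & \text{in }\Om\times(0,T),\\
\mathbf y=0 & \text{on }\p\Om\times(0,T),\\
\mathbf y(0)=\mathbf y_0\in\mathcal H,
\end{array}\right.
\end{equation}
with a scalar control $h\in L^2(\omega\times(0,T))$. It is \emph{approximately controllable} if the final states $\mathbf y(T)$ are dense in $\mathcal H$ as $h$ varies.

The Stokes operator $A$ is positive and self-adjoint in $\mathcal H$, with compact resolvent. For an eigenvalue $\lambda>0$, the eigenspace $\mathcal E_\lambda$ is the finite dimensional space of those $\bu\in V$ for which
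\begin{equation}\label{eig}
\Delta\bu+\lambda\bu=\nabla p\quad\text{in }\Om
\end{equation}
with some pressure $p$. The pressure is harmonic, so $\Delta(\Delta+\lambda)\bu=0$ and $\bu$ is analytic in $\Om$. We say that $\be$ is \emph{blind at $\lambda$} if some nonzero $\bu\in\mathcal E_\lambda$ satisfies the additional condition
\begin{equation}\label{blind}
\bu\cdot\be=0\quad\text{in }\Om .
\end{equation}
A direction is \emph{blind} if it is blind at some eigenvalue. The following criterion is classical \cite{Fa}, \cite{LZ}.

\begin{prop}\label{fatt}
Whatever $T$ and $\omega$ are, system (\ref{state}) is approximately controllable if and only if $\be$ is not blind.
\end{prop}
\begin{proof}
By Duhamel's formula, $\mathbf z\in\mathcal H$ is orthogonal to all the states reachable from $0$ if and only if the adjoint state $\exp(-tA)\mathbf z$ is pointwise orthogonal to $\be$ in $\omega\times(0,T)$. An eigenfunction satisfying (\ref{blind}) is such a $\mathbf z$.

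Conversely, let $\mathbf z\ne0$ have this property. By analyticity in time, the orthogonality holds for all $t>0$. Let $\lambda$ be the least eigenvalue for which the projection $\bu$ of $\mathbf z$ on $\mathcal E_\lambda$ is not zero. Multiplying by $\exp(\lambda t)$ and letting $t\to\infty$, we get $\bu\cdot\be=0$ in $\omega$. Since $\bu$ is analytic, (\ref{blind}) follows.
\end{proof}

Blind directions do exist. In a solid of revolution about the $x_3$ axis, the azimuthal axisymmetric fields are divergence-free and form an invariant subspace for the Dirichlet Laplacian. This subspace contains solutions of (\ref{eig}) with $p=0$, so the axis is blind.

Call $y\in\p\Om$ an \emph{analytic point} if $\p\Om$ is a real analytic surface near $y$. Besides Schauder estimates, we use three known facts. In each of them $B$ is a ball centered at a point $y\in\p\Om$.
\begin{description}
\item[(KN)] Let $\p\Om\cap B$ be of class $C^1$, and let $H$ be analytic in $B$ with $H(y)\neq0$. If $\psi\in C^2(\overline\Om\cap B)$ solves $\Delta\psi+\lambda\psi=H$ in $\Om\cap B$, with $\psi=0$ and $\nabla\psi=0$ on $\p\Om\cap B$, then $y$ is an analytic point (Kinderlehrer and Nirenberg \cite{KN}).
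\item[(MN)] Let $y$ be an analytic point and $g$ be analytic in $B$. An $H^1$ solution of $\Delta v+\lambda v=g$ in $\Om\cap B$ which vanishes on $\p\Om\cap B$ extends analytically to a neighbourhood of $y$ (Morrey and Nirenberg \cite{MN}).
\item[(UC)] If $v\in H^2(\Om\cap B)$ solves $\Delta v+\lambda v=0$, and $v$ and $\nabla v$ have zero trace on $\p\Om\cap B$, then $v=0$ in $\Om\cap B$. Indeed, its extension by zero solves the same equation in $B$, and so is analytic.
\end{description}
A \emph{rough piece} of $\p\Om$ is a nonempty relatively open subset which is of class $C^3$ and contains no analytic point.

\begin{lemma}\label{rough}
Let $B$ be a ball centered on $\p\Om$ such that $\p\Om\cap B$ is of class $C^3$ and contains a rough piece $U$. Let $H$ be analytic in $B$, and let $\psi\in C^2(\overline\Om\cap B)$ satisfy
$$\Delta\psi+\lambda\psi=H\ \text{ in }\Om\cap B,\qquad \psi=0,\ \nabla\psi=0\ \text{ on }\p\Om\cap B .$$
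Then $H=0$ in $B$ and $\psi=0$ in $\Om\cap B$.
\end{lemma}
\begin{proof}
By (KN), $H$ vanishes on $U$. Suppose that $H\not\equiv0$. Then some derivative of $H$ does not vanish identically on $U$; let $j\geq1$ be the least order of such a derivative. There are then a derivative $G$ of order $j-1$ and a point $y\in U$ such that $G=0$ on $U$ and $\nabla G(y)\ne0$. Near $y$, the set $\{G=0\}$ is an analytic surface which contains the surface $U$, so the two coincide there. This is impossible, because $y$ is not an analytic point. Hence $H\equiv0$, and (UC) gives $\psi=0$.
\end{proof}

We say that $x_0\in\p\Om$ is a \emph{mixed point} if $\p\Om$ is of class $C^3$ near $x_0$ and the following two conditions hold:
\begin{itemize}
\item every neighbourhood of $x_0$ contains a rough piece;
\item every regular $C^1$ curve on $\p\Om$ which passes through $x_0$ contains analytic points arbitrarily close to $x_0$.
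\end{itemize}

\begin{prop}\label{mixed}
Let $x_0$ be a mixed point. A direction which is neither parallel nor orthogonal to $\bn(x_0)$ is not blind.
\end{prop}
\begin{proof}
Choose coordinates with $x_0=0$, $\be=(0,0,1)$ and $n_1(0)<0$. By assumption $n_3(0)\neq0$. Let $\bu=(u_1,u_2,0)$ belong to $\mathcal E_\lambda$. We show that $\bu=0$.

\emph{The pressure.} The third equation in (\ref{eig}) gives $\p_3p=0$. Since $n_3(0)\ne0$, the set $\Om$ lies, near $0$, on one side of a graph over a disc of the $(x_1,x_2)$ plane. Hence $p$ coincides there with a harmonic function $p(x_1,x_2)$ defined in the whole disc. Let $p^*$ be a conjugate function, with $\p_1p^*=\p_2p$ and $\p_2p^*=-\p_1p$.

Now $u_1$ and $u_2$ solve Dirichlet problems whose right-hand sides are analytic in a full neighbourhood of $0$. Inside this neighbourhood take a small box $Q$, centered at $0$, in which $\Om$ is given by $x_1>\phi(x_2,x_3)$ and $|\phi|$ is less than half the width of $Q$ in the variable $x_1$. Then $\bu\in C^2(\overline\Om\cap Q)$ by Schauder estimates. By (MN), $\bu$ extends analytically near each analytic point in $Q$.

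\emph{A function of the height.} In $\overline\Om\cap Q$ set
$$\psi(x)=\int_{\phi(x_2,x_3)}^{x_1}u_2(s,x_2,x_3)\,ds .$$
Since $\bu=0$ on $\p\Om$ and $\p_1u_1+\p_2u_2=0$, we have
$$\p_1\psi=u_2,\qquad\p_2\psi=-u_1,\qquad\p_3\psi=\int_\phi^{x_1}\p_3u_2\,ds .$$
Thus $\psi$ is of class $C^2$, and $\psi$ and $\nabla\psi$ vanish on $\p\Om\cap Q$. By (\ref{eig}), the function $H=\Delta\psi+\lambda\psi$ satisfies $\p_1H=\p_2p$ and $\p_2H=-\p_1p$. The horizontal sections of $\Om\cap Q$ are connected, so
\begin{equation}\label{height}
H(x)=p^*(x_1,x_2)+f(x_3)
\end{equation}
for some function $f$.

\emph{This function is analytic.} The curve $s\mapsto(\phi(s,0),s,0)$ passes through the mixed point, so it contains an analytic point $y\in Q$. Near $y$ both $\phi$ and $\bu$ are analytic, hence so are $\psi$ and $H$. Since $y_3=0$, formula (\ref{height}) shows that $f$ is analytic near $0$. Therefore $H$ extends analytically to a ball $B\subset Q$ centered at $x_0$.

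This ball contains a rough piece. By Lemma \ref{rough}, $\psi=0$ in $\Om\cap B$. So $\bu$ vanishes there, and then in $\Om$ by analyticity.
\end{proof}

To speak of generic domains, fix an integer $k\geq3$ and a domain $\Om_0$ of class $C^k$. Let $C^k_b$ be the Banach space of maps $W:\R^3\to\R^3$ with bounded continuous derivatives of orders $0$ to $k$. We set
$$\mathcal W=\{W\in C^k_b:\ \sup\|\nabla W\|<1\},\qquad\Om_W=(I+W)(\Om_0),$$
where $\|\cdot\|$ is the operator norm. The set $\mathcal W$ is open in $C^k_b$, so it is a Baire space.

\begin{lemma}\label{closed}
For each $N$, the set $\mathcal F_N$ of those $W\in\mathcal W$ for which $\Om_W$ has a blind direction at an eigenvalue $\lambda\le N$ is closed in $\mathcal W$.
\end{lemma}
\begin{proof}
Let $W_j\in\mathcal F_N$ tend to $W\in\mathcal W$. Take corresponding eigenvalues $\lambda_j$, unit vectors $\be_j$, and eigenfunctions $\bu_j$ of norm one in $L^2$. The $\bu_j$ are bounded in $H^1(\R^3)$ and supported in a fixed ball. Along a subsequence, $\lambda_j\to\lambda\leq N$, $\be_j\to\be$, and $\bu_j\to\bu$ weakly in $H^1$ and strongly in $L^2$.

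The limit is nonzero, divergence-free and orthogonal to $\be$. It vanishes outside $\overline{\Om_W}$, so it belongs to $H^1_0(\Om_W)^3$, this domain being Lipschitz. A smooth divergence-free field with compact support in $\Om_W$ is a test function in $\Om_{W_j}$ for large $j$. Passing to the limit, we see that $\bu$ is an eigenfunction in $\Om_W$ for the eigenvalue $\lambda$.
\end{proof}

\begin{theo}\label{generic}
There is a dense $G_\delta$ subset of $\mathcal W$ such that, for every $W$ in it, system (\ref{state}) in $\Om_W$ is approximately controllable for every direction $\be$, every $\omega$ and every $T$.
\end{theo}
\begin{proof}
By Proposition \ref{fatt}, the set of those $W$ with this property is the complement of $\bigcup_N\mathcal F_N$. It is a $G_\delta$ by Lemma \ref{closed}. We have to prove that it is dense.

Let $W\in\mathcal W$. Fix three unit vectors which are linearly independent and pairwise non-orthogonal. By maximizing linear functions on $\overline{\Om_W}$, we find three boundary points at which they are the exterior normals. Near one of these points, write $\p\Om_W$ in suitable orthonormal coordinates as a graph $z=\phi(s,t)$, the point lying above $(0,0)$.

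Let $\eta\in C^\infty(\R)$ vanish on $(-\infty,0]$ and be positive and nowhere analytic on $(0,\infty)$. Let $\zeta$ be a cut-off function equal to $1$ near the point. For a polynomial $P$ and $\varepsilon>0$, consider the map
$$(s,t,z)\longmapsto\Big(s,\ t,\ z+\zeta(s,t,z)\,\big[P(s,t)+\varepsilon\eta(s)\eta(t)-\phi(s,t)\big]\Big).$$
It is as close to the identity in $C^k_b$ as we wish, provided $P$ is close to $\phi$ in $C^k$ and $\varepsilon$ is small. Near $(s,t)=(0,0)$, the image of the boundary is the graph of $P+\varepsilon\eta(s)\eta(t)$. This graph is rough above the open quadrant $\{s>0,\ t>0\}$ and analytic above the complement of its closure. The closed quadrant contains no line, so a regular curve through its vertex leaves it at once on at least one side. The point above $(0,0)$ is therefore a mixed point.

We do this at the three points, with disjoint cut-offs, and compose with $I+W$. We obtain $W'$, arbitrarily close to $W$, such that $\Om_{W'}$ has three mixed points whose normals are still independent and pairwise non-orthogonal.

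Let $\be$ be any direction. If it is parallel to one of the three normals, it is neither parallel nor orthogonal to the other two. If it is parallel to none, it cannot be orthogonal to all three. In both cases $\be$ is not blind, by Proposition \ref{mixed}.
\end{proof}

Theorem \ref{generic} says nothing about a domain given in advance, such as a cube or an ellipsoid. The next statement, which is our main result, applies to every Lipschitz domain.

\begin{theo}\label{main}
Assume that infinitely many directions are blind at an eigenvalue $\lambda$. Then there exist a polynomial $H$ and a function $\psi\in H^2(\R^3)$ such that
\begin{equation}\label{S}
\left\{\begin{array}{l}
\Delta\psi+\lambda\psi=H\quad\text{in }\Om,\\
\psi=0\quad\text{in }O,\\
\text{the restriction of $\psi$ to $\Om$ is not a polynomial.}
\end{array}\right.
\end{equation}
Consequently, if (\ref{S}) has no solution for any $\lambda>0$ and any polynomial $H$, then system (\ref{state}) is approximately controllable, for every $\omega$ and $T$, in all directions outside a set which is at most countable.
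\end{theo}

\section{Proof of the main theorem}\label{sec3}
The second assertion follows from the first and from Proposition \ref{fatt}, since there are countably many eigenvalues. So we fix $\lambda$ and assume that infinitely many directions are blind at $\lambda$. In this section $\be$ is a variable in $\R^3$, and a \emph{form} is a homogeneous polynomial in $\be$.

\subsection{An algebraic family of adjoint states}
Let $N=\dim\mathcal E_\lambda$. The components of the elements of $\mathcal E_\lambda$ span a finite dimensional space of functions. In fixed bases, the map $\bu\mapsto\bu\cdot\be$ is therefore given by a matrix $R(\be)$ with $N$ columns, whose entries are linear in $\be$. Adding zero rows, we may assume that it has at least $N$ rows. A direction is blind at $\lambda$ exactly when all the $N\times N$ minors of $R(\be)$ vanish.

There is a real form $F$, irreducible over $\R$, which vanishes on infinitely many of these blind directions. Indeed, if all the minors are identically zero, we take any nonzero linear form. Otherwise, we take a suitable irreducible factor of a nonzero minor. We set
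$$\Gamma=\{\be\in\R^3\setminus\{0\}:\ F(\be)=0\}.$$
By B\'ezout's theorem, two coprime forms have finitely many common zero directions. Applying this to real and imaginary parts, we get the following property.
\begin{description}
\item[(B)] A form with complex coefficients which vanishes on infinitely many directions of $\Gamma$ is a multiple of $F$.
\end{description}

\begin{lemma}\label{family}
There is a homogeneous polynomial map $\be\mapsto\bu_\be\in\mathcal E_\lambda$, not identically zero on $\Gamma$, such that $\bu_\be\cdot\be=0$ in $\Om$ for every $\be\in\Gamma$.
\end{lemma}
\begin{proof}
By (B), all the $N\times N$ minors of $R$ are multiples of $F$. So $R$ has a nontrivial kernel over the fraction field of the integral domain $\R[\be]/(F)$. Clearing denominators, we obtain a polynomial map $\be\mapsto\bu_\be$ which is not a multiple of $F$, while $R(\be)\bu_\be$ is one. Since $F$ and $R$ are homogeneous, one of the homogeneous components of this map has the same two properties. By (B), it does not vanish identically on $\Gamma$.
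\end{proof}

We denote by $m$ the degree of this map.

\subsection{An auxiliary function}
For each $\be\in\Gamma$ there is a function $\psi_\be\in L^2(\R^3)$, with compact support, such that
\begin{equation}\label{stream}
\bu_\be=\be\times\nabla\psi_\be\quad\text{in }\R^3 .
\end{equation}
To see this, we may rotate and scale so that $\be=(0,0,1)$ and $\bu_\be=(u_1,u_2,0)$. Then $\psi_\be=\int_{-\infty}^{x_1}u_2\,ds$ satisfies $\p_1\psi_\be=u_2$ and $\p_2\psi_\be=-u_1$. For large $x_1$ it does not depend on $x_2$, and it vanishes for large $|x_2|$. So its support is compact.

The function $\psi_\be$ is obtained by integrating along lines which move with $\be$, and it could a priori depend on $\be$ in a complicated way. The heart of the proof is that it does not.

\begin{lemma}\label{poly}
We have $m\geq1$. There exist real forms $\varphi_1,\dots,\varphi_r$ of degree $m-1$, linearly independent on $\Gamma$, and compactly supported functions $\psi_1,\dots,\psi_r\in L^2(\R^3)$, such that
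\begin{equation}\label{dec}
\psi_\be=\sum_{k=1}^r\varphi_k(\be)\,\psi_k\qquad\text{for every }\be\in\Gamma .
\end{equation}
\end{lemma}
\begin{proof}
We use the Fourier transform in $x$. Fix $\xi\in\R^3$ with $F(\xi)\neq0$, and a basis $\mathbf b_1,\mathbf b_2$ of $\xi^\perp$. For $j=1,2$ put
$$U_j(\be)=\widehat{\bu_\be}(\xi)\cdot\mathbf b_j,\qquad \ell_j(\be)=(\be\times\xi)\cdot\mathbf b_j .$$
The $U_j$ are forms of degree $m$. The $\ell_j$ are independent linear forms, whose common zero set is the line $\R\xi$. By (\ref{stream}),
\begin{equation}\label{Uj}
U_j(\be)=i\,\widehat{\psi_\be}(\xi)\,\ell_j(\be)\qquad\text{for }\be\in\Gamma .
\end{equation}
Hence $U_1\ell_2-U_2\ell_1$ vanishes on $\Gamma$, and by (B) it equals $FK$ for some form $K$, possibly zero.

Taking $\be=\xi$ gives $K(\xi)=0$, because $F(\xi)\ne0$. A form which vanishes on the line $\R\xi$ lies in the ideal generated by $\ell_1$ and $\ell_2$. So we can write $K=K_1\ell_2-K_2\ell_1$ with forms $K_1,K_2$, and then
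$$(U_1-FK_1)\,\ell_2=(U_2-FK_2)\,\ell_1 .$$
As $\ell_1$ and $\ell_2$ are coprime, there is a form $g_\xi$ of degree $m-1$ such that $U_j-FK_j=g_\xi\ell_j$ for $j=1,2$. If $m=0$, then $g_\xi=0$. Now $\ell_1$ and $\ell_2$ have no common zero on $\Gamma$, again because $F(\xi)\neq0$. Comparing with (\ref{Uj}), we obtain
$$i\,\widehat{\psi_\be}(\xi)=g_\xi(\be)\qquad\text{for every }\be\in\Gamma .$$
This holds for almost every $\xi$. Since the $\psi_\be$ are not all zero, we must have $m\ge1$.

The restrictions to $\Gamma$ of the real forms of degree $m-1$ make up a finite dimensional space of functions. Choose a basis $\varphi_1,\dots,\varphi_r$ of it, and points $\be^1,\dots,\be^r\in\Gamma$, such that $\varphi_k(\be^l)=\delta_{kl}$. Then $g_\xi=\sum_kg_\xi(\be^k)\varphi_k$ on $\Gamma$. This is the Fourier transform of (\ref{dec}), with $\psi_k=\psi_{\be^k}$.
\end{proof}

\subsection{Analysis of an over-determined system}
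Because of (\ref{dec}), a differential equation satisfied by each $\psi_\be$ becomes a system for the finitely many functions $\psi_k$. We now describe the solutions of such systems.

Fix a finite set $\Gamma_0\subset\Gamma$ such that every form of degree $m$ which vanishes on $\Gamma_0$ vanishes on $\Gamma$. For $c\in\C^r$ write $\varphi_c=\sum_kc_k\varphi_k$. Let $\mathbf L(\be,\xi)$ be a vector-valued polynomial, linear in $\be$ and homogeneous in $\xi$. We associate with it the matrix $M_{\mathbf L}(\xi)$, with $r$ columns, defined by
$$M_{\mathbf L}(\xi)\,c=\big(\varphi_c(\be)\,\mathbf L(\be,\xi)\big)_{\be\in\Gamma_0}.$$

\begin{lemma}\label{finite}
Assume that for each $\xi\in\C^3\setminus\{0\}$ the equation $\mathbf L(\be,\xi)=0$ holds for at most one real direction $\be$. Then:
\begin{description}
\item[(i)] $M_{\mathbf L}(\xi)$ is injective for every $\xi\in\C^3\setminus\{0\}$;
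\item[(ii)] if distributions $h_1,\dots,h_r$ on a connected open set satisfy
$$\mathbf L(\be,\nabla)\sum_{k=1}^r\varphi_k(\be)\,h_k=0\qquad\text{for every }\be\in\Gamma,$$
then they are polynomials on that set.
\end{description}
\end{lemma}
\begin{proof}
Suppose that $M_{\mathbf L}(\xi)c=0$ with $\xi\neq0$. The components of $\varphi_c\,\mathbf L(\cdot,\xi)$ are forms of degree $m$ which vanish on $\Gamma_0$, hence on $\Gamma$. So $\varphi_c$ vanishes on all the directions of $\Gamma$ except perhaps one. By (B) it vanishes on $\Gamma$, and $c=0$. This proves (i).

In (ii) we have $M_{\mathbf L}(\nabla)(h_1,\dots,h_r)=0$. By Cramer's rule, $\delta(\nabla)h_k=0$ for every $k$ and every $r\times r$ minor $\delta(\xi)$ of $M_{\mathbf L}(\xi)$. By (i), these minors have no common zero in $\C^3\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all the monomials of some degree. All the derivatives of $h_k$ of that order therefore vanish.
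\end{proof}

The lemma applies to the two symbols
$$\mathbf L_1(\be,\xi)=\be\times\xi,\qquad\mathbf L_2(\be,\xi)=(\xi\cdot\xi)\,\be-(\be\cdot\xi)\,\xi,$$
where the dot product is bilinear. Indeed, $\mathbf L_1=0$ forces $\be\in\C\xi$, and so does $\mathbf L_2=0$ when $\xi\cdot\xi\ne0$. When $\xi\cdot\xi=0$, the equation $\mathbf L_2=0$ says that $\be$ is orthogonal to $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$. These two vectors are then nonzero and orthogonal to each other, so only one direction is possible.

\subsection{End of the proof}
\emph{Regularity.} By Lemma \ref{finite}(i) for $\mathbf L_1$, homogeneity and compactness of the unit sphere, there is a constant $C$ such that $|\xi|\,|c|\le C\,|M_{\mathbf L_1}(\xi)c|$ for all $\xi\in\R^3$ and $c\in\C^r$. Take $c_k=\widehat{\psi_k}(\xi)$. By (\ref{stream}) and (\ref{dec}), we get
$$|\xi|\,|\widehat{\psi_k}(\xi)|\le C\sum_{\be\in\Gamma_0}|\widehat{\bu_\be}(\xi)| .$$
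Each $\bu_\be$ belongs to $H^1(\R^3)^3$, so each $\psi_k$ belongs to $H^2(\R^3)$.

\medskip
\noindent\emph{Outside the fluid.} In $O$ we have $\bu_\be=0$, that is $\mathbf L_1(\be,\nabla)\psi_\be=0$, for all $\be\in\Gamma$. By Lemma \ref{finite}(ii), the $\psi_k$ are polynomials in $O$. Their supports are compact, so they vanish in $O$.

\medskip
\noindent\emph{Inside the fluid.} Put $H_k=\Delta\psi_k+\lambda\psi_k$ in $\Om$, and $H_\be=\sum_k\varphi_k(\be)H_k$. For $\be\in\Gamma$, equations (\ref{eig}) and (\ref{stream}) show that $\be\times\nabla H_\be$ is the gradient of the pressure associated with $\bu_\be$. Taking the curl eliminates this pressure:
$$0=\curl(\be\times\nabla H_\be)=\be\,\Delta H_\be-\nabla(\be\cdot\nabla H_\be)=\mathbf L_2(\be,\nabla)H_\be\quad\text{in }\Om .$$
By Lemma \ref{finite}(ii), the $H_k$ are polynomials.

\medskip
\noindent\emph{Conclusion.} Choose $\be\in\Gamma$ with $\bu_\be\neq0$, and set $\psi=\psi_\be$ and $H=H_\be$. The first two conditions of (\ref{S}) hold. Suppose that $\psi$ were a polynomial in $\Om$. Then $\curl\bu_\be$ would be a polynomial annihilated by $\Delta+\lambda$ in $\Om$. Looking at its terms of highest degree, we see that it would be zero. For fields of $V$ we have $\int|\nabla\bu|^2=\int|\curl\bu|^2$, so $\bu_\be$ would vanish, a contradiction. Theorem \ref{main} is proved.

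\section{Some examples}\label{sec4}
\subsection{Domains with at most countably many blind directions}
\begin{theo}\label{ex}
Problem (\ref{S}) has no solution in each of the following cases.
\begin{description}
\item[(a)] The outer boundary contains a rough piece.
\item[(b)] The outer boundary contains an open piece of a plane $\Pi$, and also a nonempty relatively open set $\Sigma$ which is a union of segments not parallel to $\Pi$.
\item[(c)] $\Om$ is an ellipsoid which is not a ball.
\end{description}
In these cases, system (\ref{state}) is approximately controllable in all but at most countably many directions.
\end{theo}

Case (b) includes all Lipschitz polyhedra and all cylinders $G\times(0,L)$. In particular, the counterexample of \cite{LZ} in a circular cylinder disappears under almost any tilt of the force.

\begin{proof}
Let $\psi$ solve (\ref{S}). Since $\psi\in H^2(\R^3)$ vanishes in $O$, both $\psi$ and $\nabla\psi$ have zero trace on $\p O$. In each case we show that $\psi$ is a polynomial in $\Om$, which is a contradiction.

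\medskip
(a) By Schauder estimates, $\psi$ is of class $C^2$ up to the rough piece. Lemma \ref{rough} gives $H=0$, and $\psi=0$ in an open subset of $\Om$. As $\psi$ is analytic in $\Om$, it vanishes in $\Om$.

\medskip
(b) Take $\Pi=\{x_1=0\}$ and $\kappa=\sqrt\lambda$, and write $\Delta'=\p_2^2+\p_3^2$. Consider the Cauchy problem
$$\p_1^2w+(\lambda+\Delta')w=H,\qquad w=\p_1w=0\ \text{ on }\Pi .$$
We view it as an ordinary differential equation in $x_1$, with values in the polynomials in $(x_2,x_3)$ of degree at most $\deg H$. On this finite dimensional space, $\lambda$ is the only eigenvalue of $\lambda+\Delta'$. So the solution has the form
$$w=Q+\operatorname{Re}\big(P\exp(i\kappa x_1)\big),$$
with a real polynomial $Q$ and a complex polynomial $P$ on $\R^3$. Separating frequencies in the equation, we see that $v=P\exp(i\kappa x_1)$ solves $\Delta v+\lambda v=0$.

By (UC) on the flat piece and by analyticity, $\psi=w$ in $\Om$. Hence $w$ and $\nabla w$ vanish on $\Sigma$. Along each segment of $\Sigma$, $x_1$ is a non-constant affine function of the parameter. The functions $1$, $\exp(i\kappa x_1)$ and $\exp(-i\kappa x_1)$ are therefore linearly independent over polynomials on that segment. It follows that $v$ and $\nabla v$ vanish on $\Sigma$. By (UC) and analyticity $v\equiv0$, so $\psi=Q$ in $\Om$.

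\medskip
(c) We adapt a Fourier argument which is standard for the Pompeiu problem, see \cite{BST}. Write $\Om=\{q<1\}$, where $q(x)=x\cdot S^{-1}x$ and $S$ is positive definite and not a multiple of the identity. Let $t(\xi)=\xi\cdot S\xi$. For integers $j\geq0$, define entire functions $\Phi_j$ by
$$\Phi_j(z^2)=z^{-j-3/2}J_{j+3/2}(z).$$
The Fourier transform of $(1-q)^j1_\Om$ is a nonzero multiple of $\Phi_j(t(\xi))$. The usual Bessel identities read
$$\Phi_j'=-\tfrac12\Phi_{j+1},\qquad\Phi_j(t)=(2j+5)\Phi_{j+1}(t)-t\,\Phi_{j+2}(t).$$
Each $\Phi_j$ has infinitely many zeros, and none of them is a zero of $\Phi_{j+1}$.

Here $\Delta\psi+\lambda\psi=H1_\Om$ in all of $\R^3$. By the identities above there are an integer $d$ and polynomials $P_1,P_2$ such that
\begin{equation}\label{bessel}
(\lambda-|\xi|^2)\,\widehat\psi(\xi)=P_1(\xi)\,\Phi_d(t(\xi))+P_2(\xi)\,\Phi_{d+1}(t(\xi)).
\end{equation}
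The right-hand side vanishes on the sphere $|\xi|^2=\lambda$.

Take a great circle $\xi(\theta)$ of this sphere on which $t$ is not constant. Then $t(\xi(\theta))=\alpha+\beta\cos(2\theta-\theta_0)$ with $\beta\neq0$, and this function takes every complex value for $\theta\in\C$. The right-hand side of (\ref{bessel}) vanishes at $\xi(\theta)$ for all complex $\theta$. Choosing $\theta$ so that $t$ is a zero of $\Phi_{d+1}$, we find that the trigonometric polynomial $P_1(\xi(\theta))$ has infinitely many zeros modulo $2\pi$. So $P_1$ vanishes on the circle, and then so does $P_2$.

The union of such circles is dense in the sphere. Thus $P_1$ and $P_2$ vanish on the sphere, and they are multiples of $\lambda-|\xi|^2$. Dividing (\ref{bessel}) by this factor, we see that $\psi$ is a linear combination of derivatives of $(1-q)^d1_\Om$ and $(1-q)^{d+1}1_\Om$. It is therefore a polynomial in $\Om$.
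\end{proof}

\subsection{Concluding remarks}
Theorem \ref{main} has a partial converse. Suppose that (\ref{S}) has a solution with $H$ affine and $\psi=0$ outside $\Om$. For any $\be\neq0$, the field $\bu=\be\times\nabla\psi$ belongs to $V$, and it is nonzero because $\psi$ has compact support. Moreover $\Delta\bu+\lambda\bu=\be\times\nabla H$ is a constant vector, hence a gradient. So \emph{every} direction is blind. This happens in a ball: take for $\psi$ a non-constant radial Neumann eigenfunction minus its boundary value. Together with Theorem \ref{ex}, this shows that the ball is the only ellipsoid with uncountably many blind directions.

Two questions are not answered here. We do not know whether the polynomial $H$ in Theorem \ref{main} can always be chosen affine. We also prove nothing about null controllability with one component, which would require quantitative lower bounds on $\bu\cdot\be$ for high eigenfunctions.

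\end{document}
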